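\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}{^{\uparrow}}

\begin{document}

\title{Visual cryptography schemes for the hardest access structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every monotone access structure on $n$ participants can be realized by a
visual cryptography scheme. The construction given in 1996 by Ateniese,
Blundo, De Santis and Stinson divides a pixel into as many as
$3^{n-o(n)}$ subpixels, and it has been unknown how many are really
needed. In this paper we determine the order of magnitude. For large $n$
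every access structure has a scheme with at most $5^{n/2}n^{-1/4}$
subpixels, and some access structures need one seventh of this number.
The same bounds hold for the reciprocal of the optimal contrast.
\end{abstract}

\maketitle

\section{Introduction}

In a visual cryptography scheme a dealer hands one transparency to each
of $n$ participants. Certain sets of participants, the {\em qualified}
ones, see a secret picture when they put their transparencies on top of
each other. The other sets are {\em forbidden} and learn nothing about
the picture. The family of qualified sets is the {\em access structure}.
Naor and Shamir \cite{NS} invented these schemes for threshold
structures, and Ateniese, Blundo, De Santis and Stinson \cite{ABDS}
showed that every monotone access structure has one.

The cost of a scheme is measured by its {\em pixel expansion}, the number
of subpixels that replace one pixel, and by its {\em contrast}. Finding
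the best pixel expansion is described in \cite{HC} as the main challenge
of the subject. Here we consider the visual form of the basic question of
secret sharing: how expensive is the hardest access structure on $n$
participants?

The construction of \cite{ABDS} gives the upper bound $O(3^n/\sqrt n)$.
Later work saves subpixels by linear algebra \cite{Adhikari} or by
integer programming \cite{SC}, but to our knowledge the base $3$ has not
been lowered. The $(n,n)$-threshold structure needs $2^{n-1}$ subpixels
\cite{NS}, and the lower bounds of \cite{HC} are dimension counts which
do not exceed $2^n$. The contrast of threshold structures has been
reduced to polynomial approximation in one variable \cite{HKS,KS}, and
from this reduction one can extract a lower bound with base
$17/8=2.125$. We show that the correct base is $\sqrt5=2.236\ldots$, and
we also find the polynomial factor: the worst-case pixel expansion and
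the reciprocal of the worst-case contrast are both
$$\Theta\bigl(5^{n/2}\,n^{-1/4}\bigr).$$

Our starting point is the method of Klein and Wessler \cite{KW}. They
count subpixels according to the set of transparencies on which they are
black. These counts and the grey levels of all stacks are related by a
linear system whose inverse is integral and can be computed one
participant at a time. In this way they prove that Droste's scheme
\cite{Droste}, in which every set of participants has a picture of its
own, is optimal with $\frac12(3^n-1)$ subpixels. With a single picture
only the signs of the differences between grey levels are prescribed. We
use this freedom to run the inversion as a rounding procedure which
produces a short integral solution.

We first translate schemes into solutions of the linear system. Next we
describe the rounding procedure and bound the pixel expansion of an
arbitrary access structure. After that we prove the matching bound on the
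contrast of a random access structure whose minimal qualified sets have
about $\frac45n$ members.

\section{Preliminaries}

Let $P=\{1,\dots,n\}$. A family of subsets is {\em monotone} if it is
closed under taking supersets. An {\em access structure} is a monotone
family $\G$ of subsets of $P$ with $P\in\G$ and $\emptyset\notin\G$. The
subpixels that belong to one pixel are recorded in an $n\times m$ Boolean
matrix. Row $i$ describes transparency $i$, and the entry $1$ means
black. We use the standard definition from \cite{ABDS}.

\begin{definition}\label{def:scheme}
A {\em visual cryptography scheme} for $\G$ with pixel expansion $m$ and
contrast $\alpha>0$ consists of two non-empty multi-sets $C_0$ and $C_1$
of $n\times m$ Boolean matrices. A white pixel is encoded by a uniformly
chosen member of $C_0$ and a black pixel by one of $C_1$. We require:
\begin{enumerate}
\item For each $S\in\G$ there is a number $t_S$ such that the OR of the
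rows in $S$ has Hamming weight at most $t_S-\alpha m$ for all matrices in
$C_0$ and at least $t_S$ for all matrices in $C_1$.
\item For each $S\notin\G$ the restriction of the chosen matrix to the
rows in $S$ has the same distribution for $C_0$ and for $C_1$.
\end{enumerate}
The scheme has {\em basis matrices} if each of $C_0$ and $C_1$ consists
of all column permutations of a single matrix.
\end{definition}

Let $m(\G)$ be the least pixel expansion and $\alpha(\G)$ the supremum of
the contrasts of all schemes for $\G$. Hamming weights are integers, so
\begin{equation}\label{eq:m-alpha}
\frac1{\alpha(\G)}\le m(\G).
\end{equation}

The general construction mentioned in the introduction is the following.

\begin{construction}[\cite{ABDS}]\label{con:old}
Reserve $2^{|Q|-1}$ subpixels for every minimal qualified set $Q$. On
these subpixels the members of $Q$ receive a $(|Q|,|Q|)$-threshold
scheme, and all other transparencies are white.
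\end{construction}

Its pixel expansion is $\sum_Q2^{|Q|-1}$. By the LYM inequality the
largest possible value of this sum is
$\max_k2^{k-1}\binom nk=\Theta(3^n/\sqrt n)$.

For a real function $y$ on the subsets of a finite set $V$ we put
$$y\up(S)=\sum_{S\subseteq T\subseteq V}y(T),$$
and we write $\|y\|_1=\sum_T|y(T)|$ and $\|y\|_2^2=\sum_Ty(T)^2$.
M\"obius inversion gives
\begin{equation}\label{eq:inv}
y(T)=\sum_{T\subseteq S\subseteq V}(-1)^{|S\setminus T|}\,y\up(S).
\end{equation}
In particular $y$ is integer-valued if and only if $y\up$ is. Up to an
exchange of black and white, this is the inversion used in
\cite[Section 3]{KW}.

We say that a column has {\em type} $T$ if it is white exactly in the
rows $i\in T$. If a matrix has $x(T)$ columns of type $T$, then the stack
of the transparencies in $S$ has $x\up(S)$ white subpixels. This yields
the following well-known dictionary.

\begin{lemma}\label{lem:dict}
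Let $\G$ be an access structure.
\begin{enumerate}
\item[(a)] If $\G$ has a scheme with contrast $\alpha$, then there is a
real function $\delta$ with $\|\delta\|_1\le2$ such that
$\delta\up(S)=0$ for $S\notin\G$ and $\delta\up(S)\ge\alpha$ for
$S\in\G$.
\item[(b)] If $\delta$ is integer-valued, $\delta\up(S)=0$ for
$S\notin\G$ and $\delta\up(S)>0$ for $S\in\G$, then $\G$ has a scheme
with basis matrices and pixel expansion $\frac12\|\delta\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x_b(T)$ be the expected number of columns of type $T$ in a
matrix from $C_b$, and put $\delta=(x_0-x_1)/m$. Both $x_0$ and $x_1$ are
non-negative and sum to $m$, so $\|\delta\|_1\le 2$. The conditions on
$\delta\up$ follow by taking expectations in Definition
\ref{def:scheme}.

(b) Let $B_0$ have $\max\{\delta(T),0\}$ and $B_1$ have
$\max\{-\delta(T),0\}$ columns of type $T$. Since
$\delta\up(\emptyset)=0$, each matrix has $\frac12\|\delta\|_1$ columns.
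The stack of a set $S$ has $\delta\up(S)$ more white subpixels for $B_0$
than for $B_1$, which gives the first condition.

If $S$ is forbidden, so are its subsets. Hence every stack formed from
rows in $S$ has equally many white subpixels for $B_0$ and $B_1$. By
\eqref{eq:inv} with $V=S$, the restrictions of the two matrices to $S$
have equally many columns of each type. They therefore differ only by a
permutation of the columns, which gives the second condition.
\end{proof}

\section{Pixel Expansion for an Arbitrary Access Structure}

In this section $V$ is a finite ordered set and $\G$ is a monotone family
of subsets of $V$. We allow $\G$ to be empty or to contain all subsets.
If $v$ is the first element of $V$, we define two monotone families on
$V'=V\setminus\{v\}$ by
$$\G_0=\{S\subseteq V'\mid S\in\G\},\qquad
\G_1=\{S\subseteq V'\mid S\cup\{v\}\in\G\}.$$
Note that $\G_0\subseteq\G_1$. The cost of our construction will be
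governed by
\begin{equation}\label{eq:Phi}
\Phi(\G)=
\begin{cases}
0&\text{if $\G$ is empty},\\
4^{|V|}&\text{if $\G$ contains all subsets of $V$},\\
\Phi(\G_0)+4\,\Phi(\G_1)&\text{otherwise}.
\end{cases}
\end{equation}
This number depends on the order of $V$.

The next lemma rounds a real function to an integral one without changing
the grey level of any forbidden stack. We need it only for $y=0$, but the
induction requires the general statement. The procedure is related to
Babai's nearest plane algorithm \cite{Babai} and to the $(u\,|\,u+v)$
recursion for Reed--Muller codes.

\begin{lemma}\label{lem:round}
Let $y$ be a real function on the subsets of $V$ such that $y\up(S)$ is
an integer for all $S\notin\G$. Then there is a real function $e$ with
the following properties:
\begin{enumerate}
\item[(i)] $y+e$ is integer-valued.
\item[(ii)] $e\up(S)=0$ for $S\notin\G$ and $e\up(S)>0$ for $S\in\G$.
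\item[(iii)] $2^{|V|}\,\|e\|_2^2\le\Phi(\G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\G$ is empty, then $y$ is integer-valued by \eqref{eq:inv}, and we
take $e=0$. If $\G$ contains all subsets, we choose $e(T)\in(0,1]$ such
that $y(T)+e(T)$ is an integer. Then $e\up$ is positive and
$\|e\|_2^2\le2^{|V|}$. These two cases include $V=\emptyset$, and we
continue by induction on $|V|$.

For $T\subseteq V'$ put $y_0(T)=y(T)$ and $y_1(T)=y(T\cup\{v\})$. For
$S\subseteq V'$ we have
\begin{equation}\label{eq:split}
y\up(S)=(y_0+y_1)\up(S),\qquad y\up(S\cup\{v\})=y_1\up(S),
\end{equation}
where the sums on the right are taken within $V'$. The first identity
shows that the induction hypothesis applies to $\G_0$ and $y_0+y_1$. Let
$u$ be the function that it provides.

If $S\notin\G_1$, then $y_1\up(S)$ is an integer by the second identity,
and $u\up(S)=0$ because $S\notin\G_0$. So the induction hypothesis also
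applies to $\G_1$ and $y_1+\frac12u$. Let $w$ be the function that it
provides. For $T\subseteq V'$ we define
$$e(T)=\tfrac12u(T)-w(T),\qquad e(T\cup\{v\})=\tfrac12u(T)+w(T).$$

The functions $y_1+\frac12u+w$ and $y_0+y_1+u$ are integer-valued, and so
is their difference $y_0+\frac12u-w$. This proves (i).

Applying \eqref{eq:split} to $e$ we find
$$e\up(S)=u\up(S),\qquad e\up(S\cup\{v\})=\tfrac12u\up(S)+w\up(S).$$
The first expression is positive for $S\in\G_0$ and zero otherwise. The
second is positive for $S\in\G_1$, since $u\up\ge0$. It is zero for
$S\notin\G_1$, since then both terms vanish. This proves (ii).

Finally $\|e\|_2^2=\frac12\|u\|_2^2+2\|w\|_2^2$, and therefore
$$2^{|V|}\|e\|_2^2=2^{|V'|}\|u\|_2^2+4\cdot2^{|V'|}\|w\|_2^2
\le\Phi(\G_0)+4\,\Phi(\G_1).\qedhere$$
\end{proof}

\begin{construction}\label{con:new}
Let $\G$ be an access structure and fix an order of $P$. Apply Lemma
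\ref{lem:round} to $y=0$. The resulting function $e$ is integer-valued,
and Lemma \ref{lem:dict}(b) turns it into a pair of basis matrices.
\end{construction}

By the Cauchy--Schwarz inequality the pixel expansion of this scheme is
\begin{equation}\label{eq:m-Phi}
\tfrac12\|e\|_1\le\tfrac12\sqrt{2^n\|e\|_2^2}\le\tfrac12\sqrt{\Phi(\G)}.
\end{equation}
For the $(n,n)$-threshold structure $\Phi=4^n$, and we recover the
optimal value $2^{n-1}$.

It remains to choose the order. For $1\le s\le n$ put
\begin{equation}\label{eq:Phis}
\Phi_s=4^s\sum_{j=s}^n\binom{j-1}{s-1}4^{n-j}.
\end{equation}
Let the participants arrive one after another in uniformly random order,
and let $p_s$ be the probability that the set of those present first
becomes qualified when it has $s$ members. Then $p_1+\dots+p_n=1$.

\begin{lemma}\label{lem:order}
The average of $\Phi(\G)$ over all orders of $P$ equals
$\sum_{s=1}^np_s\Phi_s$.
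\end{lemma}

\begin{proof}
Call a pair $(A,v)$ {\em critical} if $v\in A$, $A\in\G$ and
$A\setminus\{v\}\notin\G$. There are $n\binom{n-1}{s-1}$ pairs $(A,v)$
with $v\in A$ and $|A|=s$. Exactly $p_s\,n\binom{n-1}{s-1}$ of them are
critical.

Fix an order and expand the recursion \eqref{eq:Phi}. A branch of length
$j$ is described by the set $A$ of those among the first $j$ participants
at which it passes to $\G_1$. The branch ends with a non-zero value if
and only if $(A,v)$ is critical, where $v$ is the $j$th participant. In
this case it contributes $4^{|A|}4^{n-j}$. Thus $\Phi(\G)$ is the sum of
$4^{|A|}4^{n-j}$ over all critical pairs $(A,v)$ in which $v$ is the last
member of $A$, with $j$ denoting the position of $v$.

Now fix a critical pair with $|A|=s$ and choose the order at random. The
probability that $v$ is in position $j$ and all of $A\setminus\{v\}$
precedes it is
$$\frac1n\binom{j-1}{s-1}\Big/\binom{n-1}{s-1}.$$
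Summing over $j$ and over all critical pairs gives the claim.
\end{proof}

Let $b(j,i)=\binom ji4^i/5^j$ be the binomial distribution with success
probability $\frac45$. By Stirling's formula both $\max_ib(j,i)$ and
$b(j,\lfloor4j/5\rfloor)$ are equal to
\begin{equation}\label{eq:kappa}
\frac{\kappa+o(1)}{\sqrt j},\qquad\text{where}\quad
\kappa=\frac5{2\sqrt{2\pi}}=0.997\ldots
\end{equation}

\begin{theorem}\label{thm:upper}
Let $n$ be sufficiently large. Then every access structure on $n$
participants has a scheme with basis matrices and pixel expansion at most
$5^{n/2}n^{-1/4}$.
\end{theorem}

\begin{proof}
We rewrite \eqref{eq:Phis} as
$$\Phi_s=\frac45\cdot5^n\sum_{j=s}^n\Bigl(\frac45\Bigr)^{n-j}b(j-1,s-1).$$
The terms with $j<n-\sqrt n$ contribute at most $5(4/5)^{\sqrt n}$ to the
sum. For the other terms we use \eqref{eq:kappa} and
$\sum_{i\ge0}(4/5)^i=5$. Uniformly in $s$ we obtain
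$$\Phi_s\le(4\kappa+o(1))\,\frac{5^n}{\sqrt n}.$$
By Lemma \ref{lem:order} there is an order for which
$\Phi(\G)\le\max_s\Phi_s$. For this order \eqref{eq:m-Phi} shows that
Construction \ref{con:new} uses at most
$(\sqrt\kappa+o(1))\,5^{n/2}n^{-1/4}$ subpixels, and $\kappa<1$.
\end{proof}

\section{Contrast for the Hardest Access Structures}

A {\em $k$-slice} is an access structure in which all sets with fewer
than $k$ members are forbidden and all sets with more than $k$ members
are qualified. In a {\em random $k$-slice} each $k$-set is qualified with
probability $\frac12$, independently of the others.

Every real function $F$ on the subsets of $P$ is a multilinear polynomial
in the indicator variables of its argument, that is,
$F(T)=\sum_{S\subseteq T}c_S$ with unique coefficients $c_S$. Bounded
polynomials are the dual solutions of the linear program in Lemma
\ref{lem:dict}(a). Duality of this kind is familiar from
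\cite{LN,KS,BIVW}.

\begin{lemma}\label{lem:dual}
Let $\G$ be a $k$-slice. Let $F$ have degree at most $k$, and suppose
that $c_Q\ge0$ for all qualified $k$-sets $Q$. Then
$$\alpha(\G)\sum_{Q\in\G,\ |Q|=k}c_Q\le2\max_T|F(T)|.$$
\end{lemma}

\begin{proof}
For a scheme with contrast $\alpha$ take $\delta$ from Lemma
\ref{lem:dict}(a). Then
$$2\max_T|F(T)|\ge\sum_T\delta(T)F(T)=\sum_Sc_S\,\delta\up(S)
\ge\alpha\sum_{Q\in\G,\ |Q|=k}c_Q,$$
because $c_S=0$ for $|S|>k$ and $\delta\up(S)=0$ for forbidden $S$.
\end{proof}

So we look for a bounded polynomial whose leading coefficients are large
and have random signs. The usual estimate for the maximum of a random
polynomial would lose a factor $\sqrt n$. We avoid this loss by means of
a Riesz product with imaginary coefficients, a device of Salem and
Zygmund \cite{SZ}. The product has terms of too high degree, and we have
to show that they can be removed.

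From now on we fix a real number $\beta$ with $\frac12<\beta<1$ and put
$$k=\lfloor\beta n\rfloor,\qquad d=n-k,\qquad N=\binom nk=\binom nd.$$
The symbol $\triangle$ denotes symmetric difference.

\begin{lemma}\label{lem:sum}
There is a constant $c=c(\beta)>0$ such that the following holds for
large $n$ and all $j\ge2$. If $R_1,\dots,R_j$ are independent uniformly
random $d$-subsets of $P$, then
$$\Pr\bigl[\,|R_1\triangle\cdots\triangle R_j|\le d\,\bigr]\le
\exp(-cn).$$
\end{lemma}

\begin{proof}
Let $U=R_2\triangle\cdots\triangle R_j$. Conditioning on $R_3,\dots,R_j$
shows that $U$ takes each value with probability at most $1/N$. Put
$\rho=d/(n-d)$, which is bounded away from $1$ for large $n$. We have
$\binom n{i-1}\le\rho\binom ni$ for $i\le d$, and hence
$$\Pr\bigl[\,|U|\le d/2\,\bigr]\le\frac1N\sum_{i\le d/2}\binom ni
\le\frac{\rho^{d/2}}{1-\rho}.$$
Now fix $U$ with $|U|>d/2$. The inequality $|R_1\triangle U|\le d$ is
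equivalent to $|R_1\cap U|\ge|U|/2$. The variable $|R_1\cap U|$ is
hypergeometric with mean $|U|d/n$. By Hoeffding's inequality for sampling
without replacement \cite{Hoeffding} the probability of this event is at
most
$$\exp\bigl(-2(\tfrac12-\tfrac dn)^2|U|\bigr)\le
\exp\bigl(-(\tfrac12-\tfrac dn)^2d\bigr).$$
Since $d/n\to1-\beta<\frac12$, both bounds are exponentially small in
$n$.
\end{proof}

We also need Bonami's inequality \cite[Theorem 9.21]{OD}. It states that
a multilinear polynomial $L$ of degree at most $j$ in independent uniform
signs satisfies
\begin{equation}\label{eq:bonami}
(\E|L|^p)^{1/p}\le(p-1)^{j/2}\,(\E L^2)^{1/2}\qquad(p\ge2).
\end{equation}

\begin{lemma}\label{lem:flat}
Choose independent uniform signs $\varepsilon_Q\in\{-1,1\}$ for the
$k$-subsets $Q$ of $P$. With probability $1-o(1)$ there is a polynomial
$F$ of degree $k$ such that
$$c_Q=\frac{2^k\varepsilon_Q}{\sqrt N}\quad\text{for }|Q|=k,
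\qquad\text{and}\qquad\max_T|F(T)|\le\sqrt{\mathrm e}+\frac1n.$$
\end{lemma}

\begin{proof}
For $R\subseteq P$ let $\chi_R(T)=(-1)^{|R\setminus T|}$. This is a
polynomial of degree $|R|$. Its only term of that degree belongs to the
set $R$ and has the coefficient $2^{|R|}$. Moreover
$\chi_R\chi_{R'}=\chi_{R\triangle R'}$.

For $|R|=d$ put $\eta_R=\varepsilon_{P\setminus R}$. With
$\mathrm i=\sqrt{-1}$ we define
$$f=\operatorname{Im}\prod_{|R|=d}
\Bigl(1+\frac{\mathrm i\,\eta_R\,\chi_R}{\sqrt N}\Bigr).$$
Every factor has modulus $(1+1/N)^{1/2}$, so $|f|\le\sqrt{\mathrm e}$.
For a family $\A$ of $d$-sets let $\eta_\A=\prod_{R\in\A}\eta_R$, and let
$\triangle\A$ be the symmetric difference of its members. Expanding the
product we get
$$f=\sum_{|\A|\text{ odd}}(-1)^{(|\A|-1)/2}\,N^{-|\A|/2}\,
\eta_\A\,\chi_{\triangle\A}.$$
For odd $j\ge3$ let $L_j$ be the sum of the terms with $|\A|=j$ and
$|\triangle\A|\le d$, and let $L=\sum_jL_j$. Then
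$$f-L=\frac1{\sqrt N}\sum_{|R|=d}\eta_R\chi_R+
\bigl(\text{a linear combination of the $\chi_R$ with $|R|>d$}\bigr).$$
Multiplication by $\chi_P$ replaces each $R$ by its complement. Hence
$F=\chi_P\,(f-L)$ has degree $k$ and the required coefficients. Since
$|F|\le\sqrt{\mathrm e}+|L|$, it remains to bound $L$.

Fix $T$. Then $L_j(T)$ is a multilinear polynomial of degree at most $j$
in the signs $\eta_R$, and the monomials $\eta_\A$ are orthonormal. Each
family of size $j$ arises from $j!$ ordered tuples, so Lemma
\ref{lem:sum} yields
$$\E\,L_j(T)^2=N^{-j}\,
\bigl|\{\A\mid |\A|=j,\ |\triangle\A|\le d\}\bigr|
\le\frac{\exp(-cn)}{j!}.$$
Let $p=2+2/c$. By \eqref{eq:bonami} and the triangle inequality
$$(\E|L(T)|^p)^{1/p}\le K\exp(-cn/2),\qquad\text{where}\quad
K=\sum_{j\ge0}\frac{(p-1)^{j/2}}{\sqrt{j!}}<\infty.$$
Neither $p$ nor $K$ depends on $n$. Markov's inequality and a union bound
over all $T$ now give
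$$\Pr\Bigl[\max_T|L(T)|>\frac1n\Bigr]\le2^n(Kn)^p\exp(-cpn/2)
\le2^n(Kn)^p\exp(-n)=o(1).\qedhere$$
\end{proof}

\begin{theorem}\label{thm:lower}
With probability $1-o(1)$ a random $k$-slice $\G$ satisfies
$$\frac1{\alpha(\G)}\ge\frac{1-o(1)}{4\sqrt{\mathrm e}}\;
2^k\sqrt{\binom nk}.$$
\end{theorem}

\begin{proof}
Put $\varepsilon_Q=1$ if the $k$-set $Q$ is qualified and
$\varepsilon_Q=-1$ otherwise. With probability $1-o(1)$ there are
$(\frac12+o(1))N$ qualified $k$-sets and the polynomial of Lemma
\ref{lem:flat} exists. Lemma \ref{lem:dual} then gives
$$\alpha(\G)\cdot\bigl(\tfrac12+o(1)\bigr)N\cdot\frac{2^k}{\sqrt N}
\le2\sqrt{\mathrm e}+\frac2n.\qedhere$$
\end{proof}

We can now determine the cost of the hardest access structures.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ we have
$$\frac17\cdot\frac{5^{n/2}}{n^{1/4}}\ \le\ \max_\G\frac1{\alpha(\G)}
\ \le\ \max_\G m(\G)\ \le\ \frac{5^{n/2}}{n^{1/4}},$$
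where $\G$ runs over all access structures on $n$ participants. Hence
Construction \ref{con:new}, with a suitable order, is optimal in the
worst case up to a constant factor, both for the pixel expansion and for
the contrast.
\end{theorem}

\begin{proof}
The second inequality is \eqref{eq:m-alpha}, and the third is Theorem
\ref{thm:upper}. For the first we take $\beta=\frac45$ in Theorem
\ref{thm:lower}. By \eqref{eq:kappa}
$$4^k\binom nk=5^n\,b(n,k)=(\kappa+o(1))\,\frac{5^n}{\sqrt n},$$
and $\sqrt\kappa/(4\sqrt{\mathrm e})=0.151\ldots>\frac17$.
\end{proof}

The two bounds also meet for other values of $\beta$.

\begin{corollary}\label{cor:slices}
Let $\frac34<\beta<1$. With probability $1-o(1)$ a random $k$-slice $\G$
satisfies
$$m(\G)=\Theta\Biggl(2^k\sqrt{\binom nk}\,\Biggr)\qquad\text{and}\qquad
\frac1{\alpha(\G)}=\Theta\Biggl(2^k\sqrt{\binom nk}\,\Biggr),$$
with constants that depend only on $\beta$.
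\end{corollary}

\begin{proof}
In view of Theorem \ref{thm:lower} and \eqref{eq:m-alpha} we only need
the upper bound on $m(\G)$. For a $k$-slice $p_s=0$ unless
$s\in\{k,k+1\}$. For these $s$, the ratio of the term $j-1$ to the term
$j$ in \eqref{eq:Phis} is
$$\frac{4(j-s)}{j-1}\le\frac{4(n-s)}{n-1}=4(1-\beta)+o(1),$$
which is bounded away from $1$. So $\Phi_s$ is within a constant factor
of its last term $4^s\binom{n-1}{s-1}=O\bigl(4^k\binom nk\bigr)$. The
claim follows from Lemma \ref{lem:order} and \eqref{eq:m-Phi}.
\end{proof}

For comparison, Construction \ref{con:old} uses
$\Theta\bigl(2^k\binom nk\bigr)$ subpixels for such a slice.

The base $\sqrt5$ is also attained without randomness.

\begin{corollary}\label{cor:explicit}
There is a sequence of access structures $\G^{(n)}$ on $n$ participants
such that membership in $\G^{(n)}$ can be decided in time polynomial in
$n$ and $1/\alpha(\G^{(n)})\ge5^{n/2-o(n)}$.
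\end{corollary}

\begin{proof}
Let $n$ be large, let $s$ be the largest multiple of $5$ not exceeding
$\log_2\log_2n$, and put $N_s=\binom s{4s/5}$. By Lemma \ref{lem:flat}
there are signs for which the polynomial $F_s$ constructed in its proof,
with $s$ variables and degree $4s/5$, satisfies $|F_s|\le2$. Since
$2^{N_s}\le n$, exhaustive search finds such signs in polynomial time.

Let $F$ be the product of $r=\lfloor n/s\rfloor$ copies of $F_s$ in
disjoint sets of variables. Then $|F|\le2^r$, and $F$ has degree
$\ell=4rs/5$. It has $N_s^r$ non-zero coefficients of degree $\ell$, all
of absolute value $2^\ell N_s^{-r/2}$. Replace $F$ by $-F$ if the sum of
these coefficients is negative, so that at least half of them are
positive. Let $\G^{(n)}$ be the $\ell$-slice in which an $\ell$-set is
qualified if its coefficient is positive. Membership is decided by
multiplying $r$ signs. We have $b(s,4s/5)\ge1/(s+1)$, so Lemma
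\ref{lem:dual} gives
$$\frac1{\alpha(\G^{(n)})}\ge\frac14
\Bigl(\frac{2^{4s/5}\sqrt{N_s}}2\Bigr)^r\ge\frac14
\Bigl(\frac{5^{s/2}}{2\sqrt{s+1}}\Bigr)^r=5^{n/2-o(n)}.\qedhere$$
\end{proof}

\section{Conclusions and further remarks}

We have determined the pixel expansion and the contrast of the hardest
access structure up to a factor of $7$. One secret picture costs
$\Theta(5^{n/2}n^{-1/4})$ subpixels in the worst case. This is
exponentially less than the $\frac12(3^n-1)$ subpixels which are needed
when every set has its own picture \cite{KW}.

The result does not depend on the usual variations of the model. The
upper bound holds with basis matrices and with all qualified sets able to
see the picture. The lower bound uses only the minimal qualified sets and
only expected grey levels. It therefore remains true if the other
qualified sets are ignored, and it also bounds the contrast of
probabilistic schemes, in which the first condition of Definition
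\ref{def:scheme} is required only on average.

The following questions remain open:
\begin{enumerate}
\item Does $n^{1/4}5^{-n/2}\max_\G m(\G)$ converge? If so, does
$n^{1/4}5^{-n/2}\max_\G1/\alpha(\G)$ have the same limit?
\item What is the pixel expansion of a random $k$-slice for
$\beta\le\frac34$? Theorem \ref{thm:lower} holds for all $\beta>\frac12$,
but the estimate in the proof of Corollary \ref{cor:slices} needs
$\beta>\frac34$.
\item Is there an explicit access structure that attains the bound of
Theorem \ref{thm:main} up to a polynomial factor?
\end{enumerate}

\end{document}
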